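\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Simple Solution to the Inverse Shapley Value Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Shapley values} of a weighted voting scheme record how often each
of its $n$ voters is decisive when the votes arrive in random order. In the
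\emph{Inverse Shapley Value Problem} these numbers are prescribed, and one
seeks a scheme that nearly attains them. De, Diakonikolas and Servedio showed
that if the target is extremely close to the Shapley values of a scheme whose
threshold is not too skewed, then error $\eps$ can be achieved in time
$\poly(n,2^{\poly(1/\eps)})$.

We give a short, elementary proof of a stronger theorem. Using Chebyshev's
inequality, we show that every weighted voting scheme has nearly the same
Shapley values as one in which only $\poly(1/\eps)$ voters have nonzero
weight. Exhaustive search then comes within $\eps$ of the best possible error
in deterministic time $O(n\log n)+2^{\poly(1/\eps)}$, with no assumption on
the target or the threshold. A separate short argument proves the companion
theorem of the same authors for integer weights at most $W$, with their error
$n^{-1/8}$ replaced by any $\eps$, in time $\poly(n,W,1/\eps)$.
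\end{abstract}

\section{Introduction}

Suppose that a committee of $n$ members decides yes-or-no questions by
weighted voting: each member has a weight, and a motion is carried when the
total weight of its supporters reaches a fixed quota. Viewed as Boolean
functions, such rules are the monotone \emph{linear threshold functions}
(LTFs).

A member's weight can be a poor guide to her power. A classical measure of
power, due to Shapley and Shubik \cite{SS54}, lets the members declare their
support one at a time in random order. The \emph{Shapley value} of a member is
the probability that her declaration is the one that carries the motion. With
weights $2,1,1$ and quota $3$, for instance, the Shapley values are
$2/3,1/6,1/6$.

Whoever designs the committee must go in the other direction, from a desired
vector of Shapley values to weights and a quota. This is the \emph{Inverse
Shapley Value Problem}. Early work gave iterative methods without a bound on
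the running time \cite{FWJ08} and exponential-time algorithms
\cite{KKZ12,Kur12}, and the exact problem with a prescribed quota is now known
to be intractable \cite{DP19}. De, Diakonikolas and Servedio \cite{DDS17}
obtained the first efficient approximation algorithms. Their main theorem says
that if the target is within Euclidean distance $1/\poly(n,2^{\poly(1/\eps)})$
of the Shapley values of a monotone LTF with a ``reasonable'' threshold, then
a randomized algorithm achieves error $\eps$ in time
$\poly(n,2^{\poly(1/\eps)})$. Their second theorem says that if this LTF has
integer weights at most $W$, and the target is within $1/\poly(n,W)$ of its
Shapley values, then error $n^{-1/8}$ is achievable in time $\poly(n,W)$.

\head{Our Results.}
We give short, self-contained proofs of both theorems, each in a stronger
form. Precise statements appear in Section~\ref{sec:main}.

\head{Main Theorem (arbitrary weights, informal statement).}
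\emph{Given any $a\in\R^n$ and $\eps>0$, a deterministic algorithm running in
time $O(n\log n)+2^{\poly(1/\eps)}$ finds a weighted voting scheme whose
Shapley values are as close to $a$ as possible, up to an additive $\eps$.}

\head{Main Theorem (bounded weights, informal statement).}
\emph{If $a$ is within $\eps/\poly(n,W)$ of the Shapley values of a scheme
with integer weights at most $W$, then a randomized algorithm matches those
values to within $\eps$ in time $\poly(n,W,1/\eps)$.}

\medskip
Neither theorem restricts the threshold, and both algorithms output
nonnegative weights.

\head{Discussion and Our Approach.}
The proof in \cite{DDS17} constructs a non-product distribution on the
hypercube and an orthonormal basis of linear functions for it, and translates
among Shapley values, Fourier coefficients and correlations. It obtains
anti-concentration for this distribution by integrating biased
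Littlewood--Offord bounds against a carefully chosen density. It then runs the
boosting algorithm of \cite{TTV09} and rounds the resulting bounded function
to an LTF.

Another route was taken by Bennett, De, Servedio and Vlatakis-Gkaragkounis
\cite{BDSV21}, who allow some target values to be missing. As O'Donnell and
Servedio \cite{OS11} did for the Chow parameters, they split the voters into a
heavy ``head'' and a light ``tail'' and search exhaustively over the head.
Their analysis uses the critical index, biased Fourier analysis and dynamic
programming, and the running time is quasipolynomial in $n$.

Our proof of the first theorem keeps the head, the tail and the exhaustive
search, and needs none of the other tools just listed. Each of our two proofs
rests on one observation.

\head{First observation: the tail matters only through its total weight.}
Keep the $k$ heaviest voters, and replace all the others by $k$ equal voters
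of the same total weight. A tail voter has Shapley value at most $1/k$, both
before and after. A head voter sees either tail as weight that arrives at an
almost constant rate, so her value hardly changes. Since Shapley values sum to
$1$, small error in each coordinate implies small Euclidean error. It is
therefore enough to search over schemes with $2k=\poly(1/\eps)$ voters.

The picture of many light voters as an ``ocean'' of steadily arriving weight
is due to Shapiro and Shapley \cite{SS78} and Milnor and Shapley \cite{MS78}.
What we add is an error bound that depends on $k$ alone, whatever the weights
and the quota. The anti-concentration needed for it comes from a random-order
argument in the style of Lubell \cite{Lub66}.

\head{Second observation: at a fixed quota, power moves with weight.}
If two weight vectors have the same sum and are used with the same quota, then
their difference has nonnegative inner product with the difference of their
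Shapley vectors. For bounded weights, it follows that the obvious method
works: repeatedly shift weight toward the voters who have too little power.

The inequality we use is a quantitative form of a uniqueness result of
Diakonikolas and Pavlou \cite{DP19}, in the tradition of Chow's theorem
\cite{Cho61}. The update rule is essentially a heuristic proposed by Leech
\cite{Lee03} for the Banzhaf index, and its analysis is that of the perceptron
\cite{Nov62}. Diakonikolas, Pavlou, Peebles and Stewart \cite{DPPS22} have
also treated inverse power index problems by optimization methods. We have not
been able to compare their analysis with ours, and we claim no novelty for the
use of a gradient-type iteration. The first theorem does not depend on this
part of the paper.

\head{Organization.}
Section~\ref{sec:prelim} collects definitions and standard facts.
Sections~\ref{sec:junta} and~\ref{sec:tool} establish the two observations and
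are independent of each other. Section~\ref{sec:main} deduces the main
theorems, and Section~\ref{sec:concl} mentions some open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation and terminology.}
We write $\|\cdot\|$ for the Euclidean norm, and $w(S)=\sum_{i\in S}w_i$ for
$S\subseteq[n]=\{1,\dots,n\}$. Given weights $w\in\R^n_{\ge0}$ and a quota
$0<q\le w([n])$, the \emph{game} $f=[q;w]$ is the function
$f(S)=\ind[w(S)\ge q]$. Thus $f(\emptyset)=0$ and $f([n])=1$. The
\emph{support} of $[q;w]$ is the set of voters with $w_i>0$. Running times
count arithmetic operations and comparisons.

If $x\in\{-1,1\}^n$ is identified with $\{i:x_i=1\}$, then $2f-1$ is the LTF
$\sign(w\cdot x-\theta)$, where $\theta=2q-w([n])$ and $\sign(0)=1$.
Conversely, every nonconstant monotone increasing LTF comes from a game. To
see this, write it as $\ind[w(S)\ge q]$ with the same weights. By monotonicity
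a voter with $w_i<0$ never affects the outcome, so her weight can be reset to
$0$. The \emph{$\eta$-reasonable} LTFs of \cite{DDS17} are those with
$|\theta|\le(1-\eta)\|w\|_1$, where $\eta>0$ and $w\ne0$. They are nonconstant,
which is all that we need to know about them.

\head{Shapley values.}
As in \cite{MS78,Owe72}, we generate a random order of the voters from
independent arrival times $U_1,\dots,U_n$, uniform on $[0,1]$. Let
$P_i=\{j:U_j<U_i\}$.

\begin{definition}
The \emph{Shapley value} of voter $i$ in the game $f=[q;w]$ is
\begin{equation}\label{eq:def}
\phi_i(f)=\E\big[f(P_i\cup\{i\})-f(P_i)\big]=\Pr\big[q-w_i\le w(P_i)<q\big].
\end{equation}
When the last event occurs we call $i$ \emph{pivotal}. We write
$\phi(f)=(\phi_1(f),\dots,\phi_n(f))$.
\end{definition}

The values used in \cite{DDS17} are $2\phi_i(f)$, because the functions there
are $\pm1$-valued. To apply our results in that normalization, halve the
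target vector and the error parameter.

\begin{fact}\label{fact:basic}
For every game $f=[q;w]$, the vector $\phi(f)$ is a probability vector that
vanishes outside the support. If at least $k$ voters have weight at least
$w_i$, then $\phi_i(f)\le1/k$.
\end{fact}

\begin{proof}
Each order has exactly one pivotal voter, and her weight is positive. Suppose
that $i$ is pivotal and $w_j\ge w_i$, and exchange $i$ and $j$ in the order.
The weight strictly before the pivotal position does not increase, and the
weight up to and including it does not decrease, so $j$ is now pivotal. Hence
$\phi_j(f)\ge\phi_i(f)$, and the bound follows.
\end{proof}

\noindent\textbf{Enumerating games.}
To list all games on a few voters we use the classical weight bound of Muroga,
Toda and Takasu \cite{MTT61}. Its proof, by Cramer's rule, is recalled in
Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:mtt}
A game supported in a set $A$ of $K$ voters has a representation, also
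supported in $A$, whose weights and quota are integers between $0$ and
$(K+1)!$.
\end{lemma}

\noindent\textbf{Tools from probability.}
The first theorem uses only Chebyshev's inequality. The second uses
Hoeffding's inequality: the average of $N$ independent $\{0,1\}$-valued random
variables differs from its mean by more than $\beta$ with probability at most
$2\exp(-2N\beta^2)$.

\section{A Useful Structural Result}\label{sec:junta}

The following theorem is the main step for arbitrary weights.

\begin{theorem}\label{thm:junta}
For every game $f$ and every integer $t\ge1$, there is a game $g$ on the same
voters, with support of size at most $2t^3$, such that
\[
\|\phi(f)-\phi(g)\|_\infty\le 9/t
\qquad\text{and}\qquad
\|\phi(f)-\phi(g)\|^2\le 18/t.
\]
\end{theorem}

\begin{proof}
The second bound follows from the first, because
$\|z\|^2\le\|z\|_1\|z\|_\infty$ and two probability vectors are at $\ell_1$
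distance at most $2$.

Let $k=t^3$ and $f=[q;w]$, with $w_1\ge\dots\ge w_n$. We may assume that more
than $2k$ weights are positive, as otherwise we take $g=f$. Put
$T=\sum_{j>k}w_j$ and
\[
g=[q;w'],\qquad
w'=\big(w_1,\dots,w_k,\underbrace{T/k,\dots,T/k}_{k\text{ times}},0,\dots,0\big).
\]
Rescale the weights and the quota so that $\max\{w_k,T/k\}=1$. Then in both
games the voters $j>k$ have weight at most $1$ each, and total weight
$T\le k$.

If $i>k$, then $\phi_i(f)$ and $\phi_i(g)$ both lie in $[0,1/k]$ by
Fact~\ref{fact:basic}. So fix $i\le k$, and define
\[
X=w(P_i\cap[k])+T\,U_i,\qquad p=\Pr[q-w_i\le X<q].
\]
Thus $X$ is the weight that would precede $i$ if the tail arrived at a
constant rate. We will show that $\phi_i(f)$ and $\phi_i(g)$ are both within
$4.5/t$ of $p$.

We first claim that
\begin{equation}\label{eq:anti}
\Pr[s\le X<s+1]\le 1/k\qquad\text{for every }s\in\R.
\end{equation}
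By our choice of scale, one of the following two cases applies.
\begin{itemize}
\item Suppose $T=k$. Condition on all arrival times except $U_i$. Increasing
$U_i$ by $\beta$ increases $X$ by at least $k\beta$, so the values of $U_i$
with $X\in[s,s+1)$ lie in an interval of length $1/k$.

\item Suppose $w_k=1$. Condition on the unordered set $\{U_1,\dots,U_k\}$ and
on the relative order of the voters in $[k]\setminus\{i\}$. The position of
$i$ among the voters of $[k]$ is still uniform over $k$ possibilities, and it
determines $X$. Moving $i$ one position later increases $U_i$ and adds a voter
of weight at least $1$ to $P_i\cap[k]$. So at most one position gives
$X\in[s,s+1)$.
\end{itemize}

Now let $y$ be either $w$ or $w'$. We have $y(P_i)=X+D$, where
\[
D=\sum_{j>k}y_j\big(\ind[U_j<U_i]-U_i\big).
\]
Given $U_i$, the terms of this sum are independent and have mean zero.
Therefore
\[
\E[D^2]=\E[U_i(1-U_i)]\sum_{j>k}y_j^2\le \frac T6\le\frac k6 .
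\]
By \eqref{eq:def}, $\phi_i([q;y])$ is the probability that
$X+D\in[q-w_i,q)$. If $|D|\le t^2$ and exactly one of $X$ and $X+D$ lies in
this interval, then $X\in[s-t^2,s+t^2)$ for $s=q$ or for $s=q-w_i$. These two
ranges are covered by $4t^2$ intervals of the kind in \eqref{eq:anti}. By a
union bound and Chebyshev's inequality,
\[
\big|\phi_i([q;y])-p\big|
\le\frac{4t^2}{k}+\Pr\big[|D|>t^2\big]
\le\frac{4t^2}{k}+\frac{k}{6t^4}
=\frac4t+\frac1{6t}<\frac{4.5}{t}. \qedhere
\]
\end{proof}

\section{A Useful Algorithmic Tool}\label{sec:tool}

This section is needed only for bounded weights. We begin with the inequality
described in the introduction. The expansion of $\phi_i$ in its proof also
appears, in different notation, in \cite{DDS17}.

\begin{lemma}\label{lem:mono}
Let $f=[q;w]$ and $h=[q;v]$ be games with $w([n])=v([n])$. If $q-\frac12$ and
all the $w_i$ are integers, then
\[
\langle w-v,\ \phi(f)-\phi(h)\rangle\ \ge\ \tfrac12\,\|\phi(f)-\phi(h)\|_\infty .
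\]
\end{lemma}

\begin{proof}
Let $S$ have size $s$ with $0<s<n$, and put $m(S)=(s-1)!\,(n-s-1)!/(n-1)!$.
The coefficient of $f(S)$ in the expectation in \eqref{eq:def} is
$(s-1)!\,(n-s)!/n!$ if $i\in S$, and $-s!\,(n-s-1)!/n!$ otherwise. In both
cases it equals $m(S)(\ind[i\in S]-s/n)$. Since $f$ and $h$ agree on
$\emptyset$ and $[n]$,
\begin{equation}\label{eq:expand}
\phi_i(f)-\phi_i(h)=\sum_{S\in\mathcal D}m(S)\,\big(f(S)-h(S)\big)
\Big(\ind[i\in S]-\frac{|S|}{n}\Big),
\end{equation}
where $\mathcal D=\{S:f(S)\ne h(S)\}$. In particular
$\|\phi(f)-\phi(h)\|_\infty\le\sum_{S\in\mathcal D}m(S)$.

Multiply \eqref{eq:expand} by $w_i-v_i$ and sum over $i$. The terms $|S|/n$
drop out because $w([n])=v([n])$, leaving
\[
\langle w-v,\ \phi(f)-\phi(h)\rangle
=\sum_{S\in\mathcal D}m(S)\,\big(f(S)-h(S)\big)\big(w(S)-v(S)\big).
\]
For $S\in\mathcal D$, either $f(S)=1$ and $w(S)-\frac12\ge q>v(S)$, or
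$f(S)=0$ and $w(S)+\frac12\le q\le v(S)$. Each summand is therefore at least
$m(S)/2$.
\end{proof}

Fix a target $a\in\R^n$, an error $\eps\in(0,1)$ and a positive integer $W$,
and set
\[
\gamma=\frac{\eps}{64n},\qquad \xi=\frac{\gamma}{nW}.
\]
For $M>0$, let $\Pi$ be the Euclidean projection onto the simplex
$\{v\in\R^n_{\ge0}:v([n])=M\}$. Since the simplex is convex, $\Pi$ does not
increase the distance to any of its points.\footnote{One has
$\Pi(y)_i=\max\{y_i-\tau,0\}$, where $\tau$ makes the coordinates sum to $M$
and is found by sorting. Since $\tau=(y(J)-M)/|J|$ for some $J\subseteq[n]$,
a projection with integer $M$ multiplies the common denominator by at most
$n$. So for rational inputs all numbers below have polynomially many bits.}

\head{Procedure \textsf{Adjust}$(M,q)$.}
Start from $v=(M/n,\dots,M/n)$ and repeat the following at most
$\lfloor\xi^{-2}\rfloor+1$ times.
\begin{enumerate}
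\item Let $h=[q;v]$, and obtain an estimate $b$ with $\|b-\phi(h)\|\le\xi$.
\item If $\|a-b\|\le\eps/2$, return $h$. Otherwise replace $v$ by
$\Pi\big(v+\gamma(a-b)\big)$.
\end{enumerate}

\begin{lemma}\label{lem:adjust}
Let $f=[q;w]$ be a game with $w\in\{0,\dots,W\}^n$, $w([n])=M$ and $q-\frac12$
an integer. If $\|a-\phi(f)\|\le\xi$, then \textsf{Adjust}$(M,q)$ returns a
game.
\end{lemma}

\begin{proof}
Consider a round in which $v$ is replaced by a new vector $v'$, and let
$d=a-b$. Then $\|d\|>\eps/2$, and $d$ is within $2\xi$ of $\phi(f)-\phi(h)$.
It follows that $\|d\|\le\sqrt2+2\xi\le2$ and that
$\|\phi(f)-\phi(h)\|\ge\eps/4$. The latter gives
$\|\phi(f)-\phi(h)\|_\infty\ge\eps/(4n)=16\gamma$. Since
$\|w-v\|\le2M\le2nW$, Lemma~\ref{lem:mono} yields
\[
\langle w-v,d\rangle\ge8\gamma-2nW\cdot2\xi=4\gamma .
\]
As $w$ lies in the simplex, we conclude that
\[
\|w-v'\|^2\le\|w-v-\gamma d\|^2\le\|w-v\|^2-8\gamma^2+4\gamma^2 .
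\]
So $\|w-v\|^2$ drops by at least $4\gamma^2$ in each such round. Initially it
is at most $4n^2W^2=4\gamma^2\xi^{-2}$, so there are at most $\xi^{-2}$ such
rounds.
\end{proof}

\section{Our Main Results}\label{sec:main}

We start with arbitrary weights.

\begin{theorem}\label{thm:arbitrary}
There is a deterministic algorithm that, given $a\in\R^n$ and $\eps\in(0,1)$,
runs in time $O(n\log n)+2^{\poly(1/\eps)}$ and outputs a game $h$, together
with $\phi(h)$, such that
\[
\|\phi(h)-a\|\le\|\phi(f)-a\|+\eps\qquad\text{for every game }f.
\]
\end{theorem}

\begin{proof}
Let $t=\lceil18/\eps^2\rceil$ and $K=\min\{n,2t^3\}$, and let $A$ consist of
$K$ voters with the largest values $a_i$. The algorithm lists all games
supported in $A$ whose weights and quota are integers at most $(K+1)!$. It
computes the Shapley values of each from the $K!$ orders of $A$, and outputs a
listed game $h$ minimizing $\sum_{i\in A}(\phi_i(h)-a_i)^2$. This choice also
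minimizes $\|\phi(h)-a\|$, because the other coordinates contribute equally
for all listed games. The running time is $O(n\log n)+2^{O(K^2\log K)}$.

Given $f$, Theorem~\ref{thm:junta} provides a game $g$ with support of size at
most $K$ and $\|\phi(g)-a\|\le\|\phi(f)-a\|+\eps$. If some $j\notin A$ is in
the support of $g$, then some $i\in A$ is not. Exchanging their weights
exchanges their Shapley values, and so changes $\|\phi(g)-a\|^2$ by
$2\phi_j(g)(a_j-a_i)\le0$. After at most $K$ such exchanges $g$ is supported
in $A$, and by Lemma~\ref{lem:mtt} it is then on the list.
\end{proof}

\begin{corollary}\label{cor:arbitrary}
There is a deterministic algorithm, with the same input and the same form of
running time, that outputs a game or nothing and has the following guarantees.
\begin{enumerate}
\item If a game $f$ has $\|\phi(f)-a\|\le\eps/4$, then the algorithm outputs a
game $h$ with $\|\phi(h)-\phi(f)\|\le\eps$.
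\item For every $a$, any game $h$ that it outputs has $\|\phi(h)-a\|\le\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:arbitrary} with error $\eps/4$, and output $h$ only if
$\|\phi(h)-a\|\le\eps/2$. Under the hypothesis of part~1 this test is passed,
and $\|\phi(h)-\phi(f)\|\le3\eps/4$.
\end{proof}

Corollary~\ref{cor:arbitrary} contains the main theorem of \cite{DDS17} for
arbitrary weights. Every monotone increasing $\eta$-reasonable LTF is a game,
the tolerance $1/\poly(n,2^{\poly(1/\eps)})$ has been relaxed to $\eps/4$, and
the failure probability is zero. (The second guarantee in \cite{DDS17} is
written in terms of the distance to $f$. When $f$ exists this is covered by
part~1; for an arbitrary input we measure the distance to $a$.)

We now turn to bounded weights.

\begin{theorem}\label{thm:bounded}
There is a randomized algorithm that, given $a\in\R^n$, a positive integer $W$
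and $\eps,\delta\in(0,1)$, runs in time $\poly(n,W,1/\eps,\log(1/\delta))$ and
outputs a game or nothing. For every input, both of the following hold with
probability at least $1-\delta$.
\begin{enumerate}
\item If a game $f$ with weights in $\{0,\dots,W\}$ has
$\|\phi(f)-a\|\le\eps/(64n^2W)$, then the algorithm outputs a game $h$ with
$\|\phi(h)-\phi(f)\|\le\eps$.
\item Any game $h$ that it outputs has $\|\phi(h)-a\|\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run \textsf{Adjust}$(M,q)$ for every $M\in[nW]$ and every
$q\in\{\frac12,\frac32,\dots,M-\frac12\}$, and output the first game returned.
At most $L=(nW)^2(\xi^{-2}+1)$ estimates are requested. For each of them, draw
$N=\lceil n\xi^{-2}\ln(2nL/\delta)\rceil$ fresh random orders, and let $b_i$
be the fraction in which $i$ is pivotal. By Hoeffding's inequality and a union
bound, with probability at least $1-\delta$ every coordinate of every estimate
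has error at most $\xi/\sqrt n$. Assume that this happens, so that all
estimates are as accurate as \textsf{Adjust} requires.

Any returned game has $\|\phi(h)-a\|\le\eps/2+\xi$, which proves part~2. For
part~1, let $f=[q;w]$, so that $\|\phi(f)-a\|\le\xi$. Since $w$ is integral,
replacing $q$ by $\lceil q\rceil-\frac12$ does not change $f$. The pair
$(w([n]),q)$ is then on the algorithm's list, so by Lemma~\ref{lem:adjust}
some game $h$ is output. It satisfies
$\|\phi(h)-\phi(f)\|\le\eps/2+2\xi\le\eps$.
\end{proof}

Taking $\eps=1/(2n)$ gives the bounded-weights theorem of \cite{DDS17}, with
error $1/n$ in their normalization in place of $n^{-1/8}$.

\section{Conclusions and Future Work}\label{sec:concl}

Up to error $\eps$, the Inverse Shapley Value Problem is a question about
$O(\eps^{-6})$ voters. This remains true when targets are given, and error is
measured, only on a subset $J$ of the voters. In the proof of
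Theorem~\ref{thm:arbitrary}, let $A$ consist of the $K$ voters of $J$ with the
largest targets and any $K$ voters outside $J$ (in either case, all of them if
there are fewer), and make the exchanges separately inside and outside $J$.
Searching over the games supported in $A$ then solves the partial-information
problem of \cite{BDSV21} in time $O(n\log n)+2^{\poly(1/\eps)}$.

We do not know the best support size in Theorem~\ref{thm:junta}. Order
$\eps^{-2}$ is necessary for Euclidean error $\eps$, since a probability
vector with $K$ nonzero entries has squared distance at least $1/K-1/n$ from
the Shapley vector of simple majority. We also leave open the question, raised
in \cite{DDS17}, of whether time $\poly(n,1/\eps)$ is possible for arbitrary
weights.

\appendix

\section{Representations with small integer weights}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:mtt}]
Let $f=[q;w]$ be supported in $A$. Consider the following system in the $K+1$
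unknowns $(u_i)_{i\in A}$ and $r$, where $S$ ranges over the subsets of $A$:
\[
u_i\ge0,\qquad r\ge0,\qquad
u(S)-r\ge0\ \text{ if }f(S)=1,\qquad
u(S)-r\le-1\ \text{ if }f(S)=0.
\]
Every solution gives a representation $f=[r;u]$, and a large multiple of
$(w,q)$ is a solution. The solution set is a nonempty polyhedron in the
nonnegative orthant, so it has a vertex. This vertex is the unique solution of
$K+1$ linear equations whose coefficients and right-hand sides lie in
$\{0,\pm1\}$. By Cramer's rule, its coordinates are fractions with a common
positive denominator and integer numerators at most $(K+1)!$. Multiplying by
the denominator gives the required representation.
\end{proof}

\noindent\textbf{Remark (a smaller search).}
This remark is not used above. The exponent in Theorem~\ref{thm:arbitrary}, as
proved, is $O(\eps^{-12}\log(2/\eps))$. One more rounding step lowers it to
$O(\eps^{-6}\log(2/\eps))$, which is no larger than the exponent implicit in
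\cite{DDS17}.

Take $t=\lceil22/\eps^2\rceil$ and $K=2t^3$, and write the game from
Theorem~\ref{thm:junta} as $g=[q;w]$ with $w_1\ge\dots\ge w_n$. If its support
has size at most $t$, Lemma~\ref{lem:mtt} applies directly. Otherwise rescale
so that $w_t=K$, and form $g'$ by rounding each $w_j$ with $j>t$ up to an
integer $z_j\le K$. The weight of any set grows by less than $K$. For $i>t$,
both $\phi_i(g)$ and $\phi_i(g')$ lie in $[0,1/t]$. For $i\le t$, use the
second case of the proof of \eqref{eq:anti} with head $[t]$, conditioning also
on $U_j$ for $j>t$. It gives $\Pr[s-K\le w(P_i)<s]\le1/t$ for all $s$, and so
$|\phi_i(g)-\phi_i(g')|\le2/t$. Hence $\|\phi(f)-\phi(g')\|^2\le22/t\le\eps^2$.

Now repeat the proof of Lemma~\ref{lem:mtt} for $g'$, with weights of the form
$(u_1,\dots,u_t,\lambda z_{t+1},\dots,\lambda z_n)$ and the $t+2$ nonnegative
unknowns $u_1,\dots,u_t,\lambda,r$. The coefficients of $\lambda$ are integers
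at most $K^2$, so the unknowns can be taken to be integers at most
$(t+2)!\,K^2$. Allowing for relabeling, there are only $2^{O(K\log K)}$ such
games on a given set of at most $K$ voters, and it suffices to list these.

\end{document}
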